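\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\title[A short proof of one-bubble stability]{A short proof of sharp one-bubble stability for critical points of the Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<p<n$ and $u$ near a Talenti bubble, a theorem of Liu and Zhang provides a bubble $v$ with
\begin{equation*}
\|Du-Dv\|_{L^p(\R^n)}^{\max\{1,p-1\}}\le C(n,p)\,\|\Delta_pu+|u|^{p^*-2}u\|_{W^{-1,q}(\R^n)}.
\end{equation*}
We give a short, self-contained proof that covers all exponents at once. It needs no sharp vector inequality, no spectral gap estimate and no weighted compact embedding theorem. The main step is a higher integrability bound for the relative error $(u-v)/v$ truncated at height one. This bound follows by testing the equation of $v$ once and applying the Sobolev inequality in $W^{1,1}$.
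\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $n\ge2$ and $1<p<n$, and put $p^*=\frac{np}{n-p}$ and $q=\frac p{p-1}$. The space $\dot W^{1,p}(\R^n)$ consists of the functions $u\in L^{p^*}(\R^n)$ with $Du\in L^p(\R^n)$. It is normed by $\|Du\|_{L^p}$, it contains $C_c^\infty(\R^n)$ as a dense subspace, and its dual is written $W^{-1,q}(\R^n)$. By Aubin \cite{A1976} and Talenti \cite{T1976}, equality in the sharp Sobolev inequality $\|Du\|_{L^p}\ge S\|u\|_{L^{p^*}}$ is attained by the multiples of the \emph{Talenti bubbles}
\begin{equation*}
v_{z,\lambda}(x)=\frac{\kappa\,\lambda^{\frac{n-p}p}}{(1+\lambda^q|x-z|^q)^{\frac{n-p}p}},\qquad z\in\R^n,\ \lambda>0.
\end{equation*}
We fix $\kappa>0$ by $\kappa^{p^*-p}=n\big(\frac{n-p}{p-1}\big)^{p-1}$. A direct computation then shows that every bubble solves the Euler--Lagrange equation $P(v)=0$, where
\begin{equation*}
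P(u):=-{\rm div}(|Du|^{p-2}Du)-|u|^{p^*-2}u\in W^{-1,q}(\R^n).
\end{equation*}
The bubbles form an $(n+1)$-dimensional manifold $\M$, with tangent spaces
$$T_v\M={\rm span}\{\partial_\lambda v,\partial_{z_1}v,\dots,\partial_{z_n}v\}.$$
Once $v\in\M$ is given, two functions $\varphi$ and $Z$ are called \emph{orthogonal} if $\int_{\R^n}v^{p^*-2}Z\varphi\,dx=0$.

\subsection{Stability of the Sobolev energy}
Bianchi and Egnell \cite{BE1991} proved that for $p=2$ the deficit in the Sobolev inequality controls the squared gradient distance to the extremals. For general $p$, after the works \cite{CFMP2009,FN2019,N2020}, Figalli and Zhang \cite{FZ2022} obtained this control with the optimal power $\max\{2,p\}$. The dependence of the constant on the dimension was determined by Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL2022} for $p=2$, and by Zhou and Zou \cite{ZZ2026} for all $p$.

\subsection{Stability of the Euler--Lagrange equation}
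Here the deficit is replaced by the size of $P(u)$. The qualitative theory is due to Struwe \cite{S1984} for $p=2$ and to Mercuri and Willem \cite{MW2010} in general. Together with the classification of positive solutions (see \cite{S2016,V2016}), it gives the following statement at the energy level of one bubble. We use it only for Corollary~\ref{cor-global}.

\begin{theorem}\label{thm-struwe}
Let $u_i\in\dot W^{1,p}(\R^n)$ be nonnegative, with $\frac12S^n\le\|Du_i\|_{L^p}^p\le\frac32S^n$ and $\|P(u_i)\|_{W^{-1,q}}\to0$. Then $\inf_{v\in\M}\|Du_i-Dv\|_{L^p}\to0$.
\end{theorem}

For $p=2$ the sharp rate was found by Ciraolo, Figalli and Maggi \cite{CFM2018}, and several bubbles were treated by Figalli and Glaudo \cite{FG2020} and by Deng, Sun and Wei \cite{DSW2025}. For general $p$, Ciraolo and Gatti \cite{CG2026} obtained a non-sharp rate, and Liu and Zhang \cite{LZ2025} obtained the sharp one by adapting the method of \cite{FZ2022}. Their argument was carried over to the affine Sobolev inequality with $p\ge2$ by Frank, Li and Yang \cite{FLY2026}, and to the trace inequality by Yu and Zhou \cite{YZ2026}. The last paper contains the simplest version of the argument that we know. We describe its three main ingredients and what replaces each of them.

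\smallskip
\noindent\textbf{Expansion of the nonlinear terms:} In \cite{LZ2025}, the quantity $\langle P(u),u-v\rangle$ is expanded with almost sharp constants, using vector inequalities with four piecewise defined weights. Yu and Zhou, following \cite{MZZ2026}, avoid the weights by keeping the exact gradient remainder, and then prove a lower semicontinuity property for it. We need only the classical bounds of Lemma~\ref{lem-vector}, in which the constants are irrelevant.

\smallskip
\noindent\textbf{Spectral gap:} Both \cite{LZ2025} and \cite{YZ2026} quote a spectral gap for the linearized operator and show that it survives nonlinear perturbation, separately in three ranges of $p$. We show instead that, if the theorem failed, the normalized errors would converge to a \emph{solution} of the linearized equation. Thus only the kernel matters, and it is found by a short ODE argument. The negative direction $v$ of the linearized operator needs no separate estimate.

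\smallskip
\noindent\textbf{Compactness:} The most delicate input of \cite{LZ2025} is the Orlicz-type compactness result \cite[Lemma 3.4]{FZ2022}, which is needed when $p\le\frac{2n}{n+2}$. Likewise, \cite{YZ2026} quotes a trace analogue from \cite{MZZ2026}. We replace it, and the compact embeddings used for the other exponents, by the elementary Proposition~\ref{prop-trunc}. The threshold $\frac{2n}{n+2}$ plays no role.

\smallskip
The result that we reprove is \cite[Theorem 1.2]{LZ2025}.

\begin{theorem}\label{thm-main}
There are constants $\delta,C>0$, depending only on $n$ and $p$, with the following property. Let $u\in\dot W^{1,p}(\R^n)$ satisfy $\|Du-D\tilde U\|_{L^p}\le\delta$ for some $\tilde U\in\M$. Then there is $v\in\M$ such that $u-v$ is orthogonal to $T_v\M$ and
\begin{equation}\label{main}
\|Du-Dv\|_{L^p}^{\max\{1,p-1\}}\le C\|P(u)\|_{W^{-1,q}}.
\end{equation}
Moreover, for some $\alpha>0$ the function $u-\alpha v$ is orthogonal to ${\rm span}\{v\}\oplus T_v\M$, and \eqref{main} also holds with $\alpha v$ in place of $v$.
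\end{theorem}

We include the last assertion because in \cite[Section 3]{LZ2025} the symbol $T_v\M$ also contains the direction $v$. Orthogonality to that direction requires a free amplitude: if $u=(1-\epsilon)\tilde U$ with $0<\epsilon<1$, then H\"older's inequality gives $\int v^{p^*-1}(u-v)\,dx<0$ for every $v\in\M$. So one must either omit this direction or allow multiples of bubbles, as is done in \cite{FLY2026,YZ2026}. Theorem~\ref{thm-main} covers both readings. For the optimality of the exponent we refer to \cite{LZ2025}.

The global statement of \cite{LZ2025} follows as usual.

\begin{corollary}\label{cor-global}
If $u\in\dot W^{1,p}(\R^n)$ is nonnegative and $\frac12S^n\le\|Du\|_{L^p}^p\le\frac32S^n$, then \eqref{main} holds for some $v\in\M$, with $C=C(n,p)$.
\end{corollary}

Indeed, if $\|P(u)\|_{W^{-1,q}}$ is below a threshold depending on $n$ and $p$, then Theorem~\ref{thm-struwe} allows us to apply Theorem~\ref{thm-main}. Above the threshold, it suffices to note that the left-hand side of \eqref{main} is bounded.

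Apart from elementary analysis, the proof of Theorem~\ref{thm-main} uses only the Sobolev inequalities in $\dot W^{1,p}$ and $W^{1,1}$ (with any constants), Rellich's theorem on annuli, and the completeness of spherical harmonics.

Several of its ideas are borrowed. Arguing by contradiction after normalizing by the energy $E$ of \eqref{EF} comes from \cite{FZ2022}. So does the variational choice of $v$, which we use in the form found in \cite{ZZ2026}. Splitting a perturbation according to its size relative to the bubble appears in \cite{DEFFL2022,ZZ2026}. The test function in Proposition~\ref{prop-trunc} is of Picone type (cf.\ \cite{AH1998}), and the identity obtained by testing the equation of $v$ with $vg^2$, for bounded $g$, is recorded in \cite[Section 2.1]{ZZ2026}. Deriving an estimate from a blow-up and nondegeneracy is standard in finite-dimensional reductions such as \cite{DSW2025}. The nondegeneracy of the bubble is due to Pistoia and Vaira \cite{PV2021}; see also \cite{FN2019,FZ2022}. Our contribution is Proposition~\ref{prop-trunc}, together with the observation that it reduces the theorem to nondegeneracy in a class of functions defined without derivatives.

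Section~\ref{sec-vector} records the pointwise bounds. Section~\ref{sec-compact} contains the truncation estimate and the statement of nondegeneracy, and Section~\ref{sec-proof} proves Theorem~\ref{thm-main}. The ODE argument for nondegeneracy is given in the appendix.

\medskip
\noindent{\bf Notation}. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and $p$ and may change from line to line. We write $f\sim g$ if $cg\le f\le Cg$. Integrals without a domain are over $\R^n$, and $\|\cdot\|_s$ is the norm of $L^s(\R^n)$.

\section{Classical vector inequalities}\label{sec-vector}

For $s>1$ and $\xi,\eta\in\R^d$ set
$$A_s(\xi):=|\xi|^{s-2}\xi,\qquad e_s(\xi,\eta):=(|\xi|+|\eta|)^{s-2}|\eta|^2,$$
with $A_s(0)=0$ and $e_s(0,0)=0$. We use only $(s,d)=(p,n)$ and $(s,d)=(p^*,1)$. Clearly, for $\xi\neq0$,
\begin{equation}\label{regimes}
e_s(\xi,\eta)\sim|\xi|^{s-2}|\eta|^2\quad\text{if }|\eta|\le|\xi|,\qquad e_s(\xi,\eta)\sim|\eta|^s\quad\text{if }|\eta|\ge|\xi|.
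\end{equation}

\begin{lemma}\label{lem-vector}
For $\xi\ne0$ and every $\eta$,
\begin{align}
\big(A_s(\xi+\eta)-A_s(\xi)\big)\cdot\eta&\sim e_s(\xi,\eta),\label{monotone}\\
|\xi|\,\big|A_s(\xi+\eta)-A_s(\xi)-DA_s(\xi)\eta\big|&\le Ce_s(\xi,\eta).\label{taylor}
\end{align}
\end{lemma}

\begin{proof}
By homogeneity assume $|\xi|+|\eta|=1$, so that $e_s(\xi,\eta)=|\eta|^2$. If $|\eta|\le\frac14$, the segment from $\xi$ to $\xi+\eta$ lies in $\{\frac12\le|x|\le1\}$. There $A_s$ is smooth and $DA_s(x)=|x|^{s-2}\big(I+(s-2)\frac{x\otimes x}{|x|^2}\big)$ is uniformly positive definite, so both claims follow from Taylor's formula. On the compact set where $|\eta|\ge\frac14$ (with $\xi=0$ allowed), the left-hand side of \eqref{monotone} is continuous, and it is positive because $|\cdot|^s$ is strictly convex. The left-hand side of \eqref{taylor} is bounded there, since $|\xi||DA_s(\xi)|\le C|\xi|^{s-1}$.
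\end{proof}

For $v\in\M$ and $\varphi\in\dot W^{1,p}(\R^n)$ define
\begin{equation}\label{EF}
E(\varphi):=\int e_p(Dv,D\varphi)\,dx,\qquad F(\varphi):=\int e_{p^*}(v,\varphi)\,dx.
\end{equation}
Let $m:=\max\{2,p\}$, and let $m':=\frac m{m-1}\le2$ be its conjugate exponent. Then
\begin{equation}\label{E-norm}
c\|D\varphi\|_p^m\le E(\varphi)\le C\|D\varphi\|_p\qquad\text{whenever }\|D\varphi\|_p\le1.
\end{equation}
The upper bound follows from $e_p(\xi,\eta)\le(|\xi|+|\eta|)^{p-1}|\eta|$ and H\"older's inequality. For $p\ge2$ the lower bound follows from $|\eta|^p\le e_p(\xi,\eta)$. For $p<2$ it follows from H\"older's inequality in the form $\|D\varphi\|_p^2\le E(\varphi)\,\big\||Dv|+|D\varphi|\big\|_p^{2-p}$.

\section{Compactness and nondegeneracy}\label{sec-compact}

In this section $v=v_{0,1}$. Put $V:=1+|x|^q$ and $\rho:=V^{1-n}$. Since $v=\kappa V^{1-n/p}$, we have
\begin{equation}\label{weights}
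|Dv|\sim|x|^{q-1}V^{-n/p},\qquad v^{p^*}\sim V^{-n},\qquad v^{p^*}+|Dv|^p\sim\rho,\qquad \rho/v\sim V^{-n/q},
\end{equation}
as well as $|Dv|\le Cv$ and $|D\rho|\le C\rho$. In particular $\rho\in L^1(\R^n)\cap L^\infty(\R^n)$.

We split a perturbation $\varphi$ by cutting it at the height of the bubble:
\begin{equation}\label{split}
\varphi=v\theta+\chi,\qquad\theta:=\max\{-1,\min\{\varphi/v,1\}\}.
\end{equation}
Thus $|\chi|=(|\varphi|-v)_+$. The next proposition shows that $\chi$ is negligible, and that $E$ controls $\theta$ in a norm with exponent larger than $2$.

\begin{prop}\label{prop-trunc}
For every $\varphi\in\dot W^{1,p}(\R^n)$,
\begin{align}
\int\big(\rho\theta^2+v^{p^*-1}|\chi|\big)\,dx&\le CE(\varphi),\label{hardy}\\
\|\chi\|_{p^*}^p&\le CE(\varphi),\label{large}\\
\Big(\int v^{p^*}|\theta|^{\frac{2n}{n-1}}\,dx\Big)^{\frac{n-1}n}&\le CE(\varphi).\label{gain}
\end{align}
\end{prop}

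\begin{proof}
Write $a=|Dv|$, $b=|D\varphi|$, $e=e_p(Dv,D\varphi)$ and $E=E(\varphi)$.

\smallskip
\noindent\textbf{Step 1:} \emph{Proof of \eqref{hardy}.} Let $H$ be the $C^1$ function with $H(t)=t^2$ for $|t|\le1$ and $H(t)=2|t|-1$ for $|t|\ge1$. Set $\zeta:=vH(\varphi/v)$. Then
$$\zeta=v\theta^2+2|\chi|,\qquad0\le\zeta\le2|\varphi|,\qquad D\zeta=2\theta D\varphi-\theta^2Dv.$$
So $\zeta\in\dot W^{1,p}(\R^n)$, and $\langle P(v),\zeta\rangle=0$ reads
$$\int\big(v^{p^*}\theta^2+2v^{p^*-1}|\chi|+a^p\theta^2\big)\,dx=2\int\theta A_p(Dv)\cdot D\varphi\,dx\le\int2|\theta|a^{p-1}b\,dx.$$
The last integrand is at most $\frac12a^p\theta^2+2a^{p-2}b^2$ where $b\le a$. It is at most $2b^p$ where $b>a$, because $|\theta|\le1$. By \eqref{regimes} it is therefore bounded by $\frac12a^p\theta^2+Ce$ in both cases. Absorbing the first term and using \eqref{weights}, we obtain \eqref{hardy}.

\smallskip
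\noindent\textbf{Step 2:} \emph{Proof of \eqref{large}.} The gradient of $|\chi|=(|\varphi|-v)_+$ is bounded by $a+b$ and vanishes a.e.\ outside $\{|\theta|=1\}$. Also $(a+b)^p\le C(a^p+e)$ by \eqref{regimes}. The Sobolev inequality and \eqref{hardy} give
$$\|\chi\|_{p^*}^p\le C\int(a^p\theta^2+e)\,dx\le CE.$$

\smallskip
\noindent\textbf{Step 3:} \emph{Proof of \eqref{gain}.} Let $g:=\rho\theta^2$ and $N:=\|g\|_{n/(n-1)}$, which is finite since $g\le\rho$. As $\rho^{n/(n-1)}=V^{-n}\sim v^{p^*}$, we have to show that $N\le CE$. From $|D\theta|\le(b+|\theta|a)/v$, $a\le Cv$, $|D\rho|\le C\rho$ and \eqref{weights}, we get
$$|Dg|\le Cg+CV^{-n/q}|\theta|b.$$
At points where $b\le a$, and at all points $x\neq0$ if $p\ge2$, we have $b^2\le Ca^{2-p}e$. By \eqref{weights} and the identity $(q-1)(2-p)=q-2$, we also have $V^{-2n/q}a^{2-p}\sim|x|^{q-2}V^{-n}$. Hence at these points
$$V^{-n/q}|\theta|b\le C\sqrt{Kge},\qquad\text{where }K:=\frac{|x|^{q-2}}{1+|x|^q}.$$
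In the remaining case $b>a$ and $q>2$, so Young's inequality and \eqref{regimes} give
$$V^{-n/q}|\theta|b\le V^{-n}|\theta|^q+b^p\le g+Ce.$$
Thus $|Dg|\le C(g+e+\sqrt{Kge})$ a.e. Now $K\in L^n(\R^n)$, because $q-2>-1$ and $K\le|x|^{-2}$. Therefore $\int Kg\,dx\le CN$. By \eqref{hardy} and the Cauchy--Schwarz inequality, $g\in W^{1,1}(\R^n)$ and $\|Dg\|_1\le CE+C\sqrt{NE}$. The Sobolev inequality $\|g\|_{n/(n-1)}\le C\|Dg\|_1$ now yields $N\le CE+C\sqrt{NE}$, and so $N\le CE$.
\end{proof}

\begin{corollary}\label{cor-compact}
Let $0\ne\varphi_i\to0$ in $\dot W^{1,p}(\R^n)$, and put $\epsilon_i:=E(\varphi_i)^{1/2}$. Along a subsequence, $\varphi_i/\epsilon_i$ converges in $L^1(\R^n;v^{p^*-1}dx)$ to a function $\psi$ such that
\begin{equation}\label{class}
\int\frac{\psi^2}{(1+|x|)^n}\,dx<\infty
\end{equation}
and
\begin{equation}\label{F-limit}
\limsup_{i\to\infty}\frac{F(\varphi_i)}{\epsilon_i^2}\le C\int v^{p^*-2}\psi^2\,dx<\infty.
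\end{equation}
\end{corollary}

\begin{proof}
By \eqref{E-norm}, $0<\epsilon_i\to0$. Put $\psi_i:=\varphi_i/\epsilon_i$, split $\varphi_i=v\theta_i+\chi_i$ as in \eqref{split}, and let $\mu$ be the finite measure $v^{p^*}dx$. By Proposition~\ref{prop-trunc},
\begin{equation}\label{bounds}
\theta_i/\epsilon_i\ \text{ is bounded in }L^{\frac{2n}{n-1}}(\mu),\qquad\chi_i/\epsilon_i\to0\ \text{ in }L^1(\R^n;v^{p^*-1}dx).
\end{equation}
In particular $\psi_i$ is bounded in $L^1_{\rm loc}(\R^n)$. Moreover $\|D\psi_i\|_p\le C$ by \eqref{E-norm} if $p<2$, while $\int|Dv|^{p-2}|D\psi_i|^2dx\le1$ if $p\ge2$. So $\psi_i$ is bounded in $W^{1,1}$ on every annulus $\{1/R<|x|<R\}$. By Rellich's theorem, a subsequence converges a.e.\ to a finite function $\psi$.

The function $\theta_i/\epsilon_i$ is the truncation of $\psi_i/v$ at the levels $\pm1/\epsilon_i$, so it converges a.e.\ to $\psi/v$. Since $\frac{2n}{n-1}>2$, Vitali's theorem and \eqref{bounds} show that
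\begin{equation}\label{strong}
\theta_i/\epsilon_i\to\psi/v\quad\text{in }L^2(\mu).
\end{equation}
Together with \eqref{bounds}, this gives $\psi_i\to\psi$ in $L^1(\R^n;v^{p^*-1}dx)$. Fatou's lemma and \eqref{hardy} give $\int\rho v^{-2}\psi^2dx<\infty$. This implies \eqref{class}, because $v$ is bounded and $\rho/v\sim(1+|x|)^{-n}$.

Finally, \eqref{regimes} shows that $e_{p^*}(v,\varphi_i)\le C(v^{p^*}\theta_i^2+|\chi_i|^{p^*})$. Hence, by \eqref{large},
$$F(\varphi_i)\le C\int\theta_i^2\,d\mu+C\epsilon_i^{2p^*/p}.$$
Since $p^*>p$, \eqref{F-limit} follows from \eqref{strong}.
\end{proof}

The linearization of $P$ at $v$ is
$$\mathcal L\zeta:=-{\rm div}\big(DA_p(Dv)D\zeta\big)-(p^*-1)v^{p^*-2}\zeta.$$
It is formally symmetric, and its coefficients are smooth away from the origin. The following lemma is a form of the nondegeneracy theorem of \cite{PV2021}. Since we assume nothing about $D\psi$, we give a full proof in the appendix.

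\begin{lemma}\label{lem-kernel}
If $\psi$ satisfies \eqref{class} and $\int\psi\,\mathcal L\zeta\,dx=0$ for all $\zeta\in C_c^\infty(\R^n\setminus\{0\})$, then $\psi\in T_v\M$.
\end{lemma}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

The maps $u\mapsto\lambda^{\frac{n-p}p}u(\lambda(\cdot-z))$ act transitively on $\M$ and preserve $\|Du\|_p$, $\|u\|_{p^*}$ and $\|P(u)\|_{W^{-1,q}}$. Applied to both $v$ and $\varphi$, they also preserve $E(\varphi)$ and orthogonality to $T_v\M$. So in each of the first two steps we may take the reference bubble to be $v_{0,1}$.

\begin{proof}
\noindent\textbf{Step 1:} \emph{There are $\delta_0\in(0,1]$ and $C$, depending only on $n$ and $p$, such that
\begin{equation}\label{E-est}
E(\varphi)\le C\|P(v+\varphi)\|_{W^{-1,q}}^{m'}
\end{equation}
whenever $v\in\M$, $\varphi$ is orthogonal to $T_v\M$, and $\|D\varphi\|_p\le\delta_0$.}

Let $v=v_{0,1}$ and suppose that the claim is false. Then there are $0\ne\varphi_i\to0$ in $\dot W^{1,p}(\R^n)$, orthogonal to $T_v\M$, such that $P_i:=P(v+\varphi_i)$ and $\epsilon_i:=E(\varphi_i)^{1/2}\to0$ satisfy
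\begin{equation}\label{small}
\|P_i\|_{W^{-1,q}}=o\big(\epsilon_i^{2/m'}\big).
\end{equation}
As $m'\le2$, this norm is also $o(\epsilon_i)$. Pass to the subsequence and the limit $\psi$ given by Corollary~\ref{cor-compact}.

Fix $\zeta\in C_c^\infty(\R^n\setminus\{0\})$. On its support, $v$ and $|Dv|$ are bounded away from zero. We write $P_i=P(v+\varphi_i)-P(v)$ and apply \eqref{taylor} with $s=p$ and with $s=p^*$. After an integration by parts, this gives
$$\Big|\langle P_i,\zeta\rangle-\int\varphi_i\,\mathcal L\zeta\,dx\Big|\le C(n,p,\zeta)\big(E(\varphi_i)+F(\varphi_i)\big)=O(\epsilon_i^2),$$
where the last bound uses \eqref{F-limit}. Dividing by $\epsilon_i$ and letting $i\to\infty$, we find $\int\psi\,\mathcal L\zeta\,dx=0$. So $\psi\in T_v\M$ by Lemma~\ref{lem-kernel}.

On the other hand, $Z/v$ is bounded for every $Z\in T_v\M$. Orthogonality to $T_v\M$ is therefore preserved under convergence in $L^1(\R^n;v^{p^*-1}dx)$. Hence $\psi$ is orthogonal to itself, that is, $\psi=0$. Now \eqref{F-limit} gives $F(\varphi_i)=o(\epsilon_i^2)$.

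Finally we test $P_i=P(v+\varphi_i)-P(v)$ with $\varphi_i$. By \eqref{monotone} with $s=p$ and $s=p^*$, and then by \eqref{small} and \eqref{E-norm},
$$c\,\epsilon_i^2-CF(\varphi_i)\le\langle P_i,\varphi_i\rangle\le\|P_i\|_{W^{-1,q}}\|D\varphi_i\|_p=o\big(\epsilon_i^{2/m'+2/m}\big)=o(\epsilon_i^2).$$
This contradicts $F(\varphi_i)=o(\epsilon_i^2)$ and proves \eqref{E-est}.

\smallskip
\noindent\textbf{Step 2:} \emph{Choice of $v$.} Let $\tilde U=v_{0,1}$. Fix a closed ball $B\subset\R^n\times(0,\infty)$ centered at $(0,1)$, so small that $\|Dv_{z,\lambda}-D\tilde U\|_p\le\delta_0/2$ for $(z,\lambda)\in B$. Consider
$$J_u(z,\lambda):=\int v_{z,\lambda}^{p^*-1}u\,dx,\qquad(z,\lambda)\in B.$$
On $B$ we have $|\partial_\lambda v_{z,\lambda}|+|D_zv_{z,\lambda}|\le Cv_{z,\lambda}\le C\tilde U$, so $J_u$ is $C^1$ and may be differentiated under the integral sign.

All bubbles have the same $L^{p^*}$ norm. By H\"older's inequality and its equality case, $J_{\tilde U}(0,1)>\max_{\partial B}J_{\tilde U}$. Also $|J_u-J_{\tilde U}|\le C\|u-\tilde U\|_{p^*}\le C\delta$ on $B$. Hence, if $\delta\le\delta_0/2$ is small enough in terms of $n$ and $p$, then $J_u$ attains its maximum over $B$ at an interior point. Let $v$ be the corresponding bubble. Then $\|Du-Dv\|_p\le\delta_0$, and the vanishing of the gradient of $J_u$ says that $u$ is orthogonal to $T_v\M$. Differentiating the constant $\int v_{z,\lambda}^{p^*}dx$ shows that $v$ is orthogonal to $T_v\M$ too. Therefore so is $u-v$.

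\smallskip
\noindent\textbf{Step 3:} \emph{Conclusion.} By \eqref{E-norm} and \eqref{E-est} with $\varphi=u-v$,
$$\|Du-Dv\|_p^m\le C\|P(u)\|_{W^{-1,q}}^{m'}.$$
This is \eqref{main}, because $m/m'=m-1=\max\{1,p-1\}$.

For the last assertion, take $\alpha:=\int v^{p^*-1}u\,dx\big/\int v^{p^*}dx$. Then $u-\alpha v$ is orthogonal both to $v$ and to $T_v\M$. The H\"older and Sobolev inequalities give $|\alpha-1|\le C\|Du-Dv\|_p$. So $\alpha>0$ if $\delta_0$ was chosen small, and $\|Du-\alpha Dv\|_p\le C\|Du-Dv\|_p$. This completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem-kernel}}

\begin{proof}[Proof of Lemma \ref{lem-kernel}]
As in \cite{FN2019,PV2021}, we separate variables. Write $x=r\omega$ with $\omega\in\mathbb S^{n-1}$, regard $v$ as a function of $r$, and set
$$w:=r^{n-1}|v'|^{p-2},\qquad Z_0:=\tfrac{n-p}p\,v+rv',\qquad\beta:=\tfrac{n-p}{p-1}>0.$$
Then $T_v\M$ is spanned by $Z_0(r)$ and the functions $v'(r)\omega_j$, $1\le j\le n$. The formula for $v$ shows that $v'<0$ on $(0,\infty)$, that $|v'|\sim r^{q-1}$ for small $r$, and that
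\begin{equation}\label{asymp}
|Z_0|\sim r^{-\beta},\qquad|v'|\sim r^{-\beta-1},\qquad w\sim r^{\beta+1}\qquad\text{for large }r.
\end{equation}

Let $Y$ be a spherical harmonic of degree $\ell$, and put $f(r):=\int_{\mathbb S^{n-1}}\psi(r\omega)Y(\omega)\,d\omega$. In the rest of the proof, constants may depend on $f$. By \eqref{class}, $\int_0^\infty f^2r^{n-1}(1+r)^{-n}dr<\infty$. Since $n\ge2$, this excludes each of the following two behaviors:
\begin{equation}\label{excluded}
|f|\ge cr^{1-n}\ \text{ for all small }r,\qquad\qquad|f|\ge c\ \text{ for all large }r.
\end{equation}
Take $\zeta=h(r)Y(\omega)$ with $h\in C_c^\infty(0,\infty)$ in the hypothesis. We find that $f$ is a distributional solution, and hence a smooth solution, of
\begin{equation}\label{ode}
(p-1)(wf')'=\ell(\ell+n-2)\frac w{r^2}f-(p^*-1)r^{n-1}v^{p^*-2}f\qquad\text{on }(0,\infty).
\end{equation}
Differentiating $P(v_{z,\lambda})=0$ in the parameters, away from the origin, shows that $Z_0$ solves \eqref{ode} with $\ell=0$ and that $v'$ solves it with $\ell=1$.

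\smallskip
\noindent\textbf{Case (1):} $\ell=0$. The Wronskian $w(f'Z_0-fZ_0')$ is a constant $k$. Suppose that $k\ne0$. By \eqref{asymp}, for large $r$ the derivative $(f/Z_0)'=k/(wZ_0^2)$ has a fixed sign and size comparable to $r^{\beta-1}$. Then $|f|\ge cr^\beta|Z_0|\ge c$ for large $r$, which is excluded. So $k=0$, and $f$ is a multiple of $Z_0$.

\smallskip
\noindent\textbf{Case (2):} $\ell\ge1$. Put $y:=f/v'$ and $\sigma:=w\,(v')^2=r^{n-1}|v'|^p$. The equations for $f$ and $v'$ give
$$(\sigma y')'=\frac{(\ell-1)(\ell+n-1)}{(p-1)r^2}\,\sigma y.$$
Introduce the variable $t:=\int_1^r\sigma(\tau)^{-1}d\tau$. Then $-t\sim r^{2-n-q}$ for small $r$ and $t\sim r^{\beta+2}$ for large $r$, so $t$ ranges over all of $\R$. The equation becomes $y_{tt}=Qy$, where $Q=0$ if $\ell=1$ and $Q>0$ if $\ell\ge2$. Hence $|y|$ is a convex function of $t$: it is convex on each interval where $y\neq0$, and it is minimal at the zeros of $y$.

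If $|y|$ were not constant, convexity would give $|y|\ge c|t|$ near $t=-\infty$ or near $t=+\infty$. Since $f=v'y$, this means $|f|\ge cr^{1-n}$ for small $r$ or $|f|\ge cr$ for large $r$. Both are excluded, see \eqref{excluded}. So $y$ is constant. Thus $f$ is a multiple of $v'$ if $\ell=1$, and $f=0$ if $\ell\ge2$.

\smallskip
By the completeness of spherical harmonics, $\psi$ is a linear combination of $Z_0(r)$ and the functions $v'(r)\omega_j$. That is, $\psi\in T_v\M$.
\end{proof}

\end{document}
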